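\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage{xspace}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Wazewski}{Wa\.{z}ewski\xspace}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title[Short proofs on tame dynamical systems]{Short proofs of Codenotti's theorems on tame dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering questions of Glasner and Megrelishvili, Codenotti found two actions on dendrites that are not $\tame_1$, bounded the $\beta$-rank of actions on dendrites by $2$, and constructed tame metric systems of prescribed countable $\beta$-rank. We give short proofs of these results. A Baire category argument shows that a $\tame_1$ action on a dendrite must have a finite orbit. This covers both examples, and also every minimal action on a nondegenerate dendrite. We then derive the bound on the rank from one covering property of dendrites, and realize every nonzero countable ordinal, limits included, by one construction on the real line.
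\end{abstract}

\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,G)$ we mean an action of a group $G$ by homeomorphisms on a nonempty compact metric space $X$. A topology on $G$ will play no role. The \emph{Ellis semigroup} $E(X,G)$ is the compact space of all pointwise limits of nets of maps $x\mapsto gx$, and we write $g$ also for the map that $g\in G$ induces. The class of tame systems goes back to K\"ohler \cite{Kohler}. We use its characterization from \cite[Theorem 6.3]{GMU}, together with a refinement due to Glasner and Megrelishvili \cite{GM}.

\begin{defn}
The system $(X,G)$ is \emph{tame} if all elements of $E(X,G)$ are of Baire class 1, that is, preimages of open sets under them are $F_\sigma$. It is $\tame_1$ if moreover $E(X,G)$ is first countable.
\end{defn}

Actions on dendrites are always tame \cite{GMtrees}, and Question 12.2 of \cite{GM} asks whether they are always $\tame_1$. Codenotti \cite[Theorems 2.6 and 3.5]{Cod} gave two counterexamples: the full homeomorphism group of a \Wazewski dendrite, and that of a new dendrite with ramification points of two colours. In each case the proof produces an uncountable family of idempotents, to which a criterion of Ellis \cite{Ellis} applies. This calls for homeomorphisms with prescribed behaviour at pairs of endpoints. They are obtained by gluing in the first example, and by a classification of endpoints and a back-and-forth construction in the second.

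In Section \ref{sec:first} we show that none of this is needed: \emph{an action on a dendrite without finite orbits is never $\tame_1$} (Theorem \ref{thm:general}). The proof has two short steps. The Ellis semigroup of such an action contains a constant map, and in any dynamical system a constant map can be a point of first countability only if its value is fixed. The \Wazewski dendrites are then an immediate special case. In Section \ref{sec:second} we settle the second example by exhibiting two homeomorphisms with no common periodic point.

The other main results of \cite{Cod} concern the $\beta$-rank, an ordinal invariant defined in \cite{GM} by means of the oscillation rank studied by Kechris and Louveau \cite{KL}. The bound $\beta(X,G)\leq2$ for dendrites is proved in \cite[Theorem 4.6]{Cod} through the betweenness relation and a case analysis of the directions in which a map can oscillate. In Section \ref{sec:low} we replace this by one application of compactness. In Section \ref{sec:all} we show that every nonzero countable ordinal is the $\beta$-rank of a tame system, which is \cite[Theorem 5.5]{Cod} and answers Question 11.8 of \cite{GM}. There we keep Codenotti's idea, but shorten the verification and change the space so that limit ordinals are covered. Section \ref{sec:questions} returns to the questions left open in \cite{Cod}. We do not revisit the side results of that paper, such as the rigidity of the first example and the minimality of the second, and we use none of its lemmas.

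\section{Actions on dendrites without finite orbits are not \texorpdfstring{$\tame_1$}{tame 1}}
\label{sec:first}

Our first step is valid for all dynamical systems. It follows the classical proof of the uniform boundedness principle; for a related use of Baire category in the study of Ellis semigroups see \cite{GMU}. Particular proximal systems, such as boundaries of hyperbolic groups, were shown not to be $\tame_1$ in \cite{GM}.

\begin{prop}\label{prop:baire}
Suppose that the constant map $c$ with value $a$ belongs to $E(X,G)$ and has a countable neighbourhood basis there. Then $G$ fixes $a$.
\end{prop}

\begin{proof}
Let $(g_\lambda)$ be a net in $G$ converging to $c$. Since $g_\lambda x\to a$ for all $x$, every orbit closure contains $a$, so $M=\overline{Ga}$ is a minimal set. Let $(N_n)_{n<\omega}$ be a neighbourhood basis at $c$, let $W$ be a closed neighbourhood of $a$, and put
$$Z_n=\{x\in M\mid gx\in W\text{ for all }g\in G\cap N_n\}.$$
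These sets are closed. They cover $M$, because for each $x$ the neighbourhood $\{p\mid p(x)\in W\}$ of $c$ contains some $N_n$. By the Baire category theorem some $Z_n$ has nonempty interior in $M$. By minimality and compactness, $M=h_1Z_n\cup\dots\cup h_kZ_n$ for some $h_1,\dots,h_k\in G$.

As $c$ is constant, each of the nets $(g_\lambda h_i)_\lambda$ also converges to $c$. Choose $\lambda$ with $g_\lambda h_i\in N_n$ for all $i\leq k$. Then
$$M=g_\lambda M=g_\lambda h_1Z_n\cup\dots\cup g_\lambda h_kZ_n\subseteq W.$$
Since $W$ was arbitrary, $M=\{a\}$.
\end{proof}

\begin{defn}
A \emph{dendrite} is a locally connected metric continuum containing no simple closed curve. It is a \emph{finite tree} if it is a point or a finite union of arcs. The \emph{order} of a point $x$ in a dendrite $X$ is the number of components of $X\setminus\{x\}$. Points of order $1$ are \emph{endpoints}, and points of order at least $3$ are \emph{ramification points}.
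\end{defn}

Two distinct points of a dendrite are joined by a unique arc, which lies in every subcontinuum containing them; see \cite[Chapter 10]{Nadler} for the basic theory. We need two standard properties of a dendrite $X$, whose proofs we recall.

\begin{enumerate}
\item[(D1)] \emph{For every $\varepsilon>0$ there is a finite $S\subseteq X$ such that all connected subsets of $X\setminus S$ have diameter less than $\varepsilon$.}

The open sets with finite boundary form a basis of $X$ \cite[Theorem 10.20]{Nadler}. Cover $X$ by finitely many of them, each of diameter less than $\varepsilon$, and let $S$ be the union of their boundaries.

\item[(D2)] \emph{If a family of subcontinua of $X$ is pairwise intersecting, then its intersection is a nonempty subcontinuum} (Helly's theorem).

Given three members, pick a point in each pairwise intersection. The three arcs between these points have a common point, which lies in all three members. Induction and compactness show that the whole intersection is nonempty, and it contains the arc between any two of its points.
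\end{enumerate}

The next lemma is known, since actions on dendrites without finite orbits are even strongly proximal \cite[Theorem 10.1]{DM1}, \cite{GMtrees}. We give a direct proof, in which the use of Helly's theorem is borrowed from Duchesne and Monod \cite[Lemma 4.3]{DM1}.

\begin{lemma}\label{lem:constant}
If $G$ acts on a dendrite $X$ without finite orbits, then $E(X,G)$ contains a constant map.
\end{lemma}

\begin{proof}
It suffices to find, for every nonempty finite $F\subseteq X$ and every $\varepsilon>0$, an element $g_{F,\varepsilon}\in G$ with $\diam(g_{F,\varepsilon}F)<\varepsilon$. Indeed, any cluster point of the net $(g_{F,\varepsilon})$ is then constant.

Take $S$ as in (D1), and let $Y$ be the finite tree spanned by $F\cup S$. Suppose that any two translates of $Y$ meet. By (D2), $\bigcap_{g\in G}gY$ is then an invariant subcontinuum of $Y$, hence an invariant finite tree. Either it is a fixed point or its endpoints form a nonempty finite invariant set, contrary to the hypothesis. So $gY\cap Y=\varnothing$ for some $g\in G$. The connected set $gY$ misses $S$, and therefore $\diam(gF)\leq\diam(gY)<\varepsilon$.
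\end{proof}

Lemma \ref{lem:constant} and Proposition \ref{prop:baire} together give the following.

\begin{thm}\label{thm:general}
If $G$ acts on a dendrite $X$ without finite orbits, then $E(X,G)$ is not first countable. In particular $(X,G)$ is not $\tame_1$.
\end{thm}

For a nonempty $P\subseteq\{3,4,\dots,\omega\}$, the \emph{\Wazewski dendrite} $W_P$ is the nondegenerate dendrite whose ramification points have orders in $P$ and in which every arc contains points of each order in $P$. It is unique up to homeomorphism \cite[Theorem 6.2]{CD}, and $\Homeo(W_P)$ is transitive on the points of any given order \cite[Proposition 6.1]{DM2}.

\begin{thm}\label{thm:wazewski}
For every nonempty $P\subseteq\{3,4,\dots,\omega\}$, the system $(W_P,\Homeo(W_P))$ is not $\tame_1$.
\end{thm}

\begin{proof}
There are infinitely many points of each order in $P$, by definition. There are infinitely many of order $2$, since a dendrite has only countably many ramification points, and infinitely many of order $1$, since $W_P$ is not a finite tree. Thus all orbits are infinite, and Theorem \ref{thm:general} applies.
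\end{proof}

\section{The two-coloured dendrite is not \texorpdfstring{$\tame_1$}{tame 1}}
\label{sec:second}

We recall the construction of \cite[Section 3]{Cod}. Call the intervals $(\frac{n}{n+1},\frac{n+1}{n+2})$, $n<\omega$, the \emph{blocks} of $[0,1]$, and mark a countable dense subset of each block. Colour the blocks, together with their marked points, alternately red and green. The resulting arc is called $T_0$ if the first block is red and $T_1$ if it is green.

The dendrite $X_0$ consists of four copies of $T_0$ whose points $0$ are identified to one point $o$. To pass from $X_i$ to $X_{i+1}$, consider the marked points on the arcs added last. Attach two copies of $T_0$ at each red one and one copy of $T_1$ at each green one, always by the point $0$ and with diameters tending to zero. Collapsing the new arcs gives a retraction $X_{i+1}\to X_i$. The \emph{two-coloured dendrite} is $X=\varprojlim X_i$, in which we view each $X_i$ as a subspace.

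We will build homeomorphisms of $X$ with a variant of the patchwork lemma \cite[Lemma 2.9]{DM2}.

\begin{lemma}\label{lem:extend}
Let $r\colon Z\to Y$ and $r'\colon Z'\to Y'$ be continuous retractions of dendrites, with connected fibres. Let $h\colon Z\to Z'$ be a map that sends $Y$ homeomorphically onto $Y'$ and, for each $y\in Y$, sends $r^{-1}(y)$ homeomorphically onto $(r')^{-1}(h(y))$. Then $h$ is a homeomorphism.
\end{lemma}

\begin{proof}
Since $h$ is bijective, we only have to show that $z_k\to z$ implies $h(z_k)\to h(z)$. This is clear for the terms lying in the fibre of $z$, so assume that there are none. As $r(z_k)\to r(z)$, each fibre then contains only finitely many terms. By (D1), a disjoint family of connected sets has only finitely many members of diameter at least $\varepsilon$. So the fibres over $r(z_k)$ and over $h(r(z_k))$ have diameters tending to zero. Hence $z=r(z)$ and $\lim h(z_k)=\lim h(r(z_k))=h(z)$.
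\end{proof}

\begin{thm}
For the two-coloured dendrite $X$, the system $(X,\Homeo(X))$ is not $\tame_1$.
\end{thm}

\begin{proof}
Let $A$ be the union of two of the four arcs of $X_0$, and let $r\colon X\to A$ be the retraction that collapses everything else to its point of attachment. Regard $o$ as a red marked point, and merge it with the two adjacent blocks of $A$ into one red block. The blocks of $A$ now form a sequence $(B_k)_{k\in\mathbb Z}$ of alternating colours. Over an unmarked point the fibre of $r$ is a singleton. Over a marked point it is the result of running the construction on two copies of $T_0$ or on one copy of $T_1$, so as a pointed space it depends only on the colour. (The sizes of the attached arcs do not matter, by Lemma \ref{lem:extend} applied at each stage.)

By Cantor's theorem on countable dense linear orders, there is an increasing homeomorphism $t$ of $A$ that maps each $B_k$ onto $B_{k+2}$ and the marked points onto the marked points. It preserves colours, so by Lemma \ref{lem:extend} it extends to a homeomorphism $t$ of $X$ with $r\circ t=t\circ r$. The only periodic points of $t$ in $A$ are the two ends of $A$, and the fibres over them are singletons. So $t$ has no other periodic points in $X$.

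The other two arcs of $X_0$ yield in the same way a homeomorphism whose only periodic points are the other two ends of $X_0$. No point is periodic for both maps, so $\Homeo(X)$ has no finite orbit, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Actions on dendrites have \texorpdfstring{$\beta$}{beta}-rank at most 2}
\label{sec:low}

\begin{defn}
Let $(X,G)$ be a dynamical system, $p\in E(X,G)$ and $\varepsilon>0$. For $x\in A\subseteq X$, let $\osc(p,x,A)$ be the infimum of $\diam p(V\cap A)$ over the neighbourhoods $V$ of $x$. Put
$$X^0_{\varepsilon,p}=X,\qquad X^{\gamma+1}_{\varepsilon,p}=\{x\in X^\gamma_{\varepsilon,p}\mid\osc(p,x,X^\gamma_{\varepsilon,p})\geq\varepsilon\},$$
and take intersections at limit ordinals. Let $\beta(p,\varepsilon)$ be the least $\gamma$ with $X^\gamma_{\varepsilon,p}=\varnothing$, or $\omega_1$ if there is none. The \emph{$\beta$-rank} $\beta(X,G)$ is the supremum of $\beta(p,\varepsilon)$ over all $p$ and $\varepsilon$.
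\end{defn}

The idea is to follow the preimages of the finite set given by (D1). Translates of such a set were counted by Seidler \cite{Seidler}, and after him in \cite{GMtrees}, in order to bound entropy. Here we pass to their limit.

\begin{thm}\label{thm:low}
Let $G$ act on a dendrite $X$. For all $p\in E(X,G)$ and $\varepsilon>0$, the set $X^1_{\varepsilon,p}$ is finite. Consequently $\beta(X,G)\leq2$.
\end{thm}

\begin{proof}
Let $S$ be given by (D1) for $\varepsilon/2$, and let $(g_\lambda)$ be a net in $G$ converging to $p$. After passing to a subnet, $g_\lambda^{-1}s$ converges for each $s\in S$. Let $T$ be the finite set of these limits.

A point $x\notin T$ has a connected neighbourhood $V$ whose closure misses $T$. For all large $\lambda$ the set $V$ misses $g_\lambda^{-1}S$. Equivalently $g_\lambda V$ misses $S$, so $\diam(g_\lambda V)<\varepsilon/2$. In the limit $\diam p(V)\leq\varepsilon/2$, and thus $x\notin X^1_{\varepsilon,p}$. We have shown that $X^1_{\varepsilon,p}\subseteq T$. A finite set is discrete, so $X^2_{\varepsilon,p}=\varnothing$.
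\end{proof}

\begin{remark}
The theorem shows that $p$ has only countably many discontinuities. The preimage of an open set is therefore the union of an open set and a countable set, and we recover the tameness of $(X,G)$. The proof uses only (D1) and local connectedness. It thus applies to every metric continuum with a basis of open sets with finite boundary, for instance to the Sierpi\'nski triangle.
\end{remark}

\section{Every nonzero countable ordinal is a \texorpdfstring{$\beta$}{beta}-rank}
\label{sec:all}

Following \cite[Section 5]{Cod}, we take two copies of a countable compact space and exchange them at the points of odd Cantor--Bendixson rank. The change is that our two copies touch at the point of highest rank.

We write $X^{(\gamma)}$ for the $\gamma$-th Cantor--Bendixson derivative of $X$. The \emph{rank} of a point is the ordinal $\gamma$ for which it is isolated in $X^{(\gamma)}$. An ordinal $\lambda+n$, with $\lambda$ zero or a limit and $n$ finite, has the parity of $n$.

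Fix $1\leq\alpha<\omega_1$. Let $K\subseteq[0,1]$ be a countable compact set with $K^{(\alpha)}=\{0\}$, for example a copy of the ordinal space $\omega^\alpha+1$ in reverse order with its top point at $0$. Put
$$X=K\cup(-K),\qquad G=\{g\in\Homeo(X)\mid |g(x)|=|x|\text{ for all }x\in X\}.$$
Then $X^{(\alpha)}=\{0\}$, and $x$ and $-x$ always have the same rank.

\begin{thm}\label{thm:all}
The system $(X,G)$ is tame and $\beta(X,G)=\alpha$.
\end{thm}

\begin{proof}
Every subset of the countable space $X$ is $F_\sigma$, so the system is tame.

Let $p\in E(X,G)$ and $\varepsilon>0$. Oscillation vanishes at isolated points, so by induction $X^\gamma_{\varepsilon,p}\subseteq X^{(\gamma)}$ for all $\gamma$. Also $|p(x)|=|x|$ for all $x$, so $p$ is continuous at $0$. Hence $X^\alpha_{\varepsilon,p}\subseteq X^1_{\varepsilon,p}\cap\{0\}=\varnothing$, and $\beta(X,G)\leq\alpha$.

For the lower bound, let $p(x)=x$ at points of even rank and $p(x)=-x$ at points of odd rank. Given a finite $F\subseteq X$, choose a clopen subset $C$ of $K$ that avoids $0$ and, among the nonzero points $|x|$ with $x\in F$, contains exactly those of odd rank. Changing signs on $C\cup(-C)$ defines an element of $G$ that agrees with $p$ on $F$. So $p\in E(X,G)$. We claim that for all $\varepsilon>0$ and all $\gamma$,
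$$X^{(\gamma)}\cap(\varepsilon,1]\subseteq X^\gamma_{\varepsilon,p}.$$
In the induction only the successor step needs an argument, so let $x\in X^{(\gamma+1)}$ with $x>\varepsilon$. Isolated points are dense in every countable compact space, in particular in $X^{(\gamma)}$ and in $X^{(\gamma+1)}$. So each neighbourhood of $x$ contains points $y,z>\varepsilon$ of ranks $\gamma$ and $\gamma+1$. By the inductive hypothesis $x,y,z\in X^\gamma_{\varepsilon,p}$. Since $|p(y)-p(z)|=y+z>\varepsilon$, we get $x\in X^{\gamma+1}_{\varepsilon,p}$, as claimed.

For each $\gamma<\alpha$ the set $X^{(\gamma)}$ contains a positive point, so $\beta(p,\varepsilon)>\gamma$ for small $\varepsilon$. Therefore $\beta(X,G)\geq\alpha$.
\end{proof}

\begin{remark}
The construction in \cite{Cod} starts from a countable compact space whose derivatives first become empty at stage $\alpha$. By compactness, such a stage cannot be a limit ordinal. Letting the two copies touch removes this restriction. The value $0$ is not the $\beta$-rank of any nonempty system, so Theorem \ref{thm:all} realizes all possible countable values.
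\end{remark}

\section{Remaining questions}
\label{sec:questions}

The first part of \cite[Question 6.1]{Cod} asks whether a minimal action of $\Homeo(X)$ on a dendrite $X$ can be $\tame_1$. By Theorem \ref{thm:general}, the answer is negative unless $X$ is a point, and this holds for every acting group. The second part asks for a characterization of the $\tame_1$ case, and is now reduced to the following.

\begin{question}
Among the dendrites $X$ on which $\Homeo(X)$ has a finite orbit, for which is $E(X,\Homeo(X))$ first countable?
\end{question}

The systems of Section \ref{sec:all} have a fixed point, so they do not bear on \cite[Question 6.2]{Cod}, which asks for minimal systems of prescribed $\beta$-rank.

\begin{thebibliography}{99}

\bibitem{CD}
W.~J. Charatonik and A.~Dilks, \emph{On self-homeomorphic spaces}, Topology Appl. \textbf{55} (1994), 215--238.

\bibitem{Cod}
A.~Codenotti, \emph{Some examples of tame dynamical systems answering questions of Glasner and Megrelishvili}, arXiv:2305.00726.

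\bibitem{DM1}
B.~Duchesne and N.~Monod, \emph{Group actions on dendrites and curves}, Ann. Inst. Fourier \textbf{68} (2018), 2277--2309.

\bibitem{DM2}
B.~Duchesne and N.~Monod, \emph{Structural properties of dendrite groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1925--1949.

\bibitem{Ellis}
R.~Ellis, \emph{The enveloping semigroup of projective flows}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 635--660.

\bibitem{GMtrees}
E.~Glasner and M.~Megrelishvili, \emph{Group actions on treelike compact spaces}, Sci. China Math. \textbf{62} (2019), 2447--2462.

\bibitem{GM}
E.~Glasner and M.~Megrelishvili, \emph{Todor\v{c}evi\'{c}' trichotomy and a hierarchy in the class of tame dynamical systems}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4513--4548.

\bibitem{GMU}
E.~Glasner, M.~Megrelishvili and V.~V. Uspenskij, \emph{On metrizable enveloping semigroups}, Israel J. Math. \textbf{164} (2008), 317--332.

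\bibitem{KL}
A.~S. Kechris and A.~Louveau, \emph{A classification of Baire class 1 functions}, Trans. Amer. Math. Soc. \textbf{318} (1990), 209--236.

\bibitem{Kohler}
A.~K\"ohler, \emph{Enveloping semigroups for flows}, Proc. Roy. Irish Acad. Sect. A \textbf{95} (1995), 179--191.

\bibitem{Nadler}
S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, New York, 1992.

\bibitem{Seidler}
G.~T. Seidler, \emph{The topological entropy of homeomorphisms on one-dimensional continua}, Proc. Amer. Math. Soc. \textbf{108} (1990), 1025--1030.

\end{thebibliography}

\end{document}
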